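\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Hodge virtual classes of invertible polynomials]{Hodge virtual classes of invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\rR}{\mathfrak{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\grj}{\mathfrak{j}}
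\newcommand{\tW}{\widetilde{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Gu\'er\'e has computed the product of the FJRW virtual class of a chain polynomial with the Hodge class $\lambda_g$. We compute this product for every loop polynomial, in every genus and for every admissible group, in the Chow ring of the moduli space of spin curves. We then find all invertible polynomials for which the product is always a tautological cohomology class. They are exactly those whose group of diagonal symmetries is cyclic.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR,PV} attaches to a Landau--Ginzburg orbifold $(W,G)$ a virtual class $c_\vir$ on the moduli space of $(W,G)$-spin curves. When $W$ is a chain polynomial and the states are invariant under the maximal group $\Aut(W)$, Gu\'er\'e \cite{G1,G2} expressed the Hodge virtual class $\lambda_g\cdot c_\vir$ through the Chern characters of the Hodge bundle and of the derived push-forwards of the universal line bundles. He later derived the formula from torus localization \cite[Theorem 2.4]{G3}. In particular, this class is tautological and its integrals can be computed.

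An invertible polynomial is a Thom--Sebastiani sum of chains and loops, so one asks how far the theorem extends. For a loop, \cite[Theorem 2.2]{G2} needs a variable whose weight divides the degree, together with conditions on the states. These are the conditions which make one line bundle concave in genus zero, and they already exclude $x_1^3x_2+x_2^4x_1$. Sums are not treated there. The all-genus mirror theorem of He--Polishchuk--Shen--Vaintrob \cite{HPSV} covers all invertible polynomials, but it concerns the maximal group and the push-forward to the cohomology of $\Mb_{g,n}$.

We first remove the conditions on loops. Theorem \ref{loop} gives the Hodge virtual class of any loop polynomial, for any genus, any admissible group and any $\Aut(W)$-invariant states, in the Chow ring of the moduli space of spin curves. The formula consists of a term of Gu\'er\'e's shape and of a finite sum over graphs, and every term is tautological.

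We then treat sums. Theorem \ref{main} shows that \emph{the Hodge virtual classes of an invertible polynomial $W$ are all tautological in cohomology if and only if $\Aut(W)$ is cyclic}. Thus a tautological formula exists for $x^3+y^5$ and for $x^2+y^3+z^7$, and none exists for $x^3+y^3$ with its maximal group. The positive part comes from a descent formula, Theorem \ref{descent}, which holds for any non-degenerate polynomial with a cyclic group. For the push-forward to $\Mb_{g,n}$, and hence for Hodge integrals, we only need the quotient $\Aut(W)/G$ to be cyclic.

Our starting point for loops is Gu\'er\'e's idea of letting one monomial tend to zero to gain a torus action. For a loop, the limit polynomial is singular along a coordinate axis which the Hodge bundle does not control. We complete this axis to a weighted projective line inside a gauged linear sigma model \cite{GLSM}, and the new fixed point produces the graphs. Section \ref{general} contains the two general formulae, and Section \ref{application} applies them. Related constructions and the remaining open cases are discussed in Section \ref{comparison}.

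\section{Localization and descent formulae}\label{general}

We work over $\CC$. Chow groups have rational coefficients and cohomology has complex coefficients. A torus acting on a Deligne--Mumford (DM) stack is replaced by a finite cover when needed, so that weights may be rational.

\subsection{Sections with a potential}\label{sections}

Let $\fB$ be a smooth equidimensional Artin stack with a family $\pi\colon\cC\to\fB$ of twisted curves, whose orbifold points are nodes. Let $\cV$ be a direct sum of line bundles on $\cC$ and let $\tW\colon\cV\to\omega_\pi$ be a sum of monomial maps. We consider an open substack $Y$ of the stack of sections of $\cV$, and we assume that $Y$ is a separated DM stack of finite type.

The complex $R\pi_*\cV$ gives a perfect obstruction theory for $Y$ over $\fB$, and the differential of $\tW$ gives a cosection
$$d\tW\colon R^1\pi_*\cV\longrightarrow R^1\pi_*\omega_\pi=\cO_Y.$$
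It factors through the absolute obstruction sheaf, because the stack of sections of $\omega_\pi$ is smooth over $\fB$, see \cite[Section 3]{CLL}. By Serre duality, its degeneracy locus $Z$ consists of the sections along which all partial derivatives of $\tW$ vanish. Kiem and Li \cite{KL} define a localized virtual class $[Y]^\loc\in A_*(Z)$, which is invariant under deformations.

Suppose that $T=\CC^*$ scales the summands of $\cV$ and preserves $Y$ and $\tW$. We write $q$ for the equivariant parameter and use a subscript $q$ when it is inverted. Let $\iota\colon Z^T\to Z$ be the inclusion of the fixed locus. We use two known results. First, the map $\iota_*\colon A^T_*(Z^T)_q\to A^T_*(Z)_q$ is an isomorphism \cite[Theorem 5.3.5]{Kr1}. Second, if the virtual normal bundle $N^\vir$ of $Y^T$ has a global resolution by vector bundles, then
\begin{equation}\label{CKL}
[Y]^\loc=\iota_*\frac{[Y^T]^\loc}{e(N^\vir)}\in A^T_*(Z)_q,
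\end{equation}
where $e$ is the equivariant Euler class \cite[Section 3]{CKL}.

\subsection{Localization formula}

We keep these assumptions, and we suppose moreover that
$$Z=(S\times\Aff^1)\cup Q$$
is a union of two closed invariant substacks with the following properties:
\begin{itemize}
\item $S$ is smooth and proper, and $T$ acts trivially on $S$ and with a weight $u\neq 0$ on $\Aff^1$;
\item $Q$ is proper and disjoint from $S\times\CC^*$;
\item the projection to $S$ extends to an invariant morphism $\phi\colon Z\to S$.
\end{itemize}
Here $u$ is a multiple of $q$. Let $c\in A_*(S)$ be the Gysin restriction of $[Y]^\loc$ from the open substack $S\times\CC^*$ to $S\times\{1\}$.

\begin{thm}\label{locthm}
The class
$$u\cdot\phi_*\frac{[Y^T]^\loc}{e(N^\vir)}\in A_*(S)[q,q^{-1}]$$
is a polynomial in $q$, and its constant term is $c$.
\end{thm}

\begin{proof}
Every equivariant cycle on $Z$ is a sum of cycles on the two closed substacks. Hence $[Y]^\loc=\mathrm{pr}^*\eta+\xi$ with $\eta\in A_*(S)[q]$ and $\xi\in A^T_*(Q)$. Restricting to $S\times\CC^*$ and forgetting the action gives $c=\eta(0)$.

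The stack $Z^T$ is proper, so we can apply $\phi_*\circ\iota_*^{-1}$. This map sends $\mathrm{pr}^*\eta$ to $\eta/u$, since the zero section of $S\times\Aff^1$ has class $u$. As $Q$ is proper, it sends $\xi$ to the ordinary push-forward $\phi_*\xi\in A_*(S)[q]$. By \eqref{CKL}, the class in the statement equals $\eta+u\,\phi_*\xi$.
\end{proof}

\subsection{Tautological classes}\label{tautological}

Let $W(x_1,\dotsc,x_N)$ be a non-degenerate quasi-homogeneous polynomial with weights $w_j$ and degree $d$, and set $\fq_j=w_j/d$. Let $G$ be an admissible group, that is, a group of diagonal symmetries containing the grading element $\grj$. Denote by $\widehat G$ the group generated by $G$ and the matrices $\mathrm{diag}(\lambda^{w_1},\dotsc,\lambda^{w_N})$. It rescales $W$ by a character with kernel $G$.

A spin structure on a twisted curve is a $\widehat G$-torsor together with an isomorphism between the line bundle of this character and $\omega_{\log}$. It defines line bundles $\cL_1,\dotsc,\cL_N$, and a monodromy in $G$ at every marking and every branch of a node. We fix $g$ and $n$ with $2g-2+n>0$, and monodromies $\gamma(1),\dotsc,\gamma(n)$. Let $S$ be the moduli stack of spin curves with these monodromies, with stable coarse curve, and with stabilizers acting faithfully on $\bigoplus\cL_j$. It is a smooth proper DM stack, and the map $o\colon S\to\Mb_{g,n}$ is flat and quasi-finite \cite{FJR,PV}.

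For a stable graph $\Delta$, let $\Mb_\Delta$ be the product of the moduli spaces of its vertices. The monodromies $\rho$ at the half-edges are locally constant, so that
$$S\times_{\Mb_{g,n}}\Mb_\Delta=\bigsqcup_\rho S_{\Delta,\rho}.$$
Every irreducible component of $S_{\Delta,\rho}$ has the same multiplicity, namely the product over the edges of the orders of the monodromies. We denote the two projections by $\iota_{\Delta,\rho}\colon S_{\Delta,\rho}\to S$ and $o\colon S_{\Delta,\rho}\to\Mb_\Delta$.

\begin{dfn}
A class on $S$ is tautological if it is a linear combination of classes
$$[\Delta,\rho,\alpha]:=(\iota_{\Delta,\rho})_*\,o^*\alpha,$$
where $\alpha$ is an exterior product of tautological classes on the factors of $\Mb_\Delta$.
\end{dfn}

Tautological classes form a ring, by the excess intersection formula for boundary strata and the flatness of $o$. They remain tautological after pull-back to the moduli space of a smaller admissible group. By Chiodo's formula \cite{Ch}, they include the Chern classes of $R\pi_*\cK$ for the line bundle $\cK$ of any character of $\widehat G$, possibly twisted at the markings.

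We need a notation for one case. If the character has finite order and $\cK$ has trivial monodromy at the markings, then
\begin{equation}\label{Chiodo}
c_g(-R\pi_*\cK)=\sum_{\Delta,\rho}[\Delta,\rho,P_\Delta(\rho)].
\end{equation}
Here $P_\Delta(\rho)$ is a polynomial in $\psi$- and $\kappa$-classes, written out in \cite[Proposition 4]{JPPZ1}, which depends on $\rho$ only through the monodromies of $\cK$.

\subsection{Descent formula}

Let $G\subset G'$ be admissible groups such that $G'/G$ is cyclic of order $r$. Let $i\colon S\to S'$ be the natural map between their moduli spaces, with the same monodromies $\gamma(1),\dotsc,\gamma(n)\in G$. A faithful character of $\widehat{G'}/\widehat G=G'/G$ defines an $r$-torsion line bundle $\cK$ on the universal curve of $S'$, with trivial monodromy at the markings. The next statement is known in substance, see Section \ref{comparison}.

\begin{pro}\label{torsion}
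We have $i_*\lambda_g=(-1)^g\,r\;c_g(-R\pi_*\cK)$ in $A^*(S')$.
\end{pro}

\begin{proof}
The stack $S$ parametrizes the trivializations of the $\mu_r$-torsor attached to $\cK$. This torsor is proper and flat over $S'$ with reduced fibers, so its Stein factorization is finite \'etale over $S'$. Therefore the locus $S'_0$ where $\cK$ is trivial on the fibers is open and closed, and $i$ is an \'etale cover of $S_0'$ of degree $r$.

Over $S'_0$, the line bundle $\cK$ is the pull-back of a torsion line bundle on the base. Hence $c_g(-R\pi_*\cK)=c_g(\EE^\vee)=(-1)^g\lambda_g$ there, where $\EE$ is the Hodge bundle. Away from $S'_0$, the line bundle $\cK$ has no non-zero section on any fiber, because the $r$-th power of such a section would be a non-zero constant. By Riemann--Roch, $-R\pi_*\cK$ is then a vector bundle of rank $g-1$, and its class $c_g$ vanishes.
\end{proof}

For a Chow or cohomology class $c$ on $S$, we define classes on $\Mb_\Delta$ by
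$$c_{\Delta,\rho}:=o_*\bigl(\iota_{\Delta,\rho}^*c\cap[S_{\Delta,\rho}]\bigr).$$
When $G$ is cyclic, they determine $\lambda_g\cdot c$ on $S$ itself.

\begin{thm}\label{descent}
Assume that $G$ is cyclic of order $r$, and identify it with $\mu_r$. For every class $c$ on $S$, we have
$$\lambda_g\cdot c=(-1)^g\,r\sum_{\Delta,\rho,\rho'}\bigl[\Delta,\ \rho,\ P_\Delta(\rho'\rho^{-1})\cdot c_{\Delta,\rho'}\bigr],$$
where the bracket is extended to arbitrary classes on $\Mb_\Delta$.
\end{thm}

\begin{proof}
We apply Proposition \ref{torsion} to the polynomial $W\oplus W$ and to the diagonal subgroup of $G'=G\times G$. The stack $S'$ parametrizes curves with two spin structures, the line bundle $\cK$ measures their difference, and $i$ is a section of both projections $p_1,p_2\colon S'\to S$. Thus
$$\lambda_g\cdot c=p_{1*}(i_*\lambda_g\cdot p_2^*c)=(-1)^g\,r\;p_{1*}\bigl(c_g(-R\pi_*\cK)\cdot p_2^*c\bigr).$$
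We expand the Chern class by \eqref{Chiodo}, as a sum over graphs $\Delta$ and pairs $(\rho,\rho')$.

The map $(p_1,p_2)\colon S'\to S\times_{\Mb_{g,n}}S$ is proper, and it is an isomorphism over smooth curves. Both stacks are flat over $\Mb_{g,n}$, so it preserves fundamental classes. After Gysin pull-back along $\Mb_\Delta\to\Mb_{g,n}$, it therefore sends $[S'_{\Delta,(\rho,\rho')}]$ to $[S_{\Delta,\rho}\times_{\Mb_\Delta}S_{\Delta,\rho'}]$. Flat base change for this fiber product gives
$$p_{1*}\bigl([\Delta,(\rho,\rho'),\alpha]\cdot p_2^*c\bigr)=[\Delta,\rho,\alpha\cdot c_{\Delta,\rho'}],$$
and the formula follows.
\end{proof}

\section{Application to invertible polynomials}\label{application}

By an invertible polynomial we mean, as in \cite{HPSV}, a sum in disjoint sets of variables of chains and loops
$$x_1^{a_1}x_2+\dotsb+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N},\qquad x_1^{a_1}x_2+\dotsb+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N}x_1,$$
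with all $a_j\geq2$. A chain has $N\geq 1$ and a loop has $N\geq 2$. A diagonal symmetry of a chain or a loop is determined by its first entry. Their groups are therefore cyclic, of orders $a_1\dotsm a_N$ and $a_1\dotsm a_N-(-1)^N$ respectively. For a sum, $\Aut(W)$ is cyclic exactly when these orders are pairwise coprime.

\subsection{Hodge virtual class}

We use the virtual class of Polishchuk and Vaintrob \cite{PV}. The $\Aut(W)$-invariant states have a basis indexed by pairs $(\gamma,\rR)$, where $\rR$ is a set of variables fixed by $\gamma\in G$, see \cite[Section 1.3]{G2}. Every monomial of $W$ contains a variable which lies in $\rR$ or is not fixed by $\gamma$. For a loop, either $\gamma$ fixes no variable and $\rR$ is empty, or $\gamma=1$, $N$ is even, and $\rR$ consists of the even or of the odd variables.

We fix basis states $u_1,\dotsc,u_n$. Let $\cL_j^\rR$ be obtained from $\cL_j$ by forgetting the orbifold structure at the markings and by twisting down each marking whose set $\rR$ contains $x_j$. Then $W$ defines a map $\bigoplus\cL_j^\rR\to\omega_\pi$. Section \ref{sections} applies to the stack $X$ of sections of $\bigoplus\cL_j^\rR$ over $S$, and the degeneracy locus is the zero section.

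The virtual class is a Todd class times the localized Chern character of a Koszul complex, whose section cuts out $X$ and whose cosection induces $dW$, see \cite[Section 2]{G1} and the proof of \cite[Theorem 2.4]{G3}. Such a class equals the cosection localized class, by \cite[Proposition 5.10]{CLL} or \cite[Theorem 1.1]{KO}. Thus
\begin{equation}\label{cvir}
c_\vir(u_1,\dotsc,u_n)=[X]^\loc\in A_*(S).
\end{equation}

\begin{thm}\label{main}
Let $W$ be an invertible polynomial, $G$ an admissible group, and $u_1,\dotsc,u_n$ states invariant under $\Aut(W)$.
\begin{enumerate}
\item If $W$ is a chain or a loop, then $\lambda_g\cdot c_\vir(u_1,\dotsc,u_n)$ is tautological in $A^*(S)$.
\item If $\Aut(W)$ is cyclic, then it is tautological in $H^*(S)$.
\item If $\Aut(W)/G$ is cyclic, then its push-forward to $H^*(\Mb_{g,n})$ is tautological.
\item If $G=\Aut(W)$ is not cyclic, then for $(g,n)=(1,1)$ and for the unit state it is not tautological in $H^*(S)$.
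\end{enumerate}
\end{thm}

The chain case of (1) is Gu\'er\'e's theorem. We prove the loop case in Sections \ref{loopsection}--\ref{graphsection}, and the other statements in Section \ref{sums}.

\subsection{Formula for loop polynomials}\label{loopsection}

Let $W$ be a loop, and set $m:=a_1\dotsm a_{N-1}-1\geq1$. We add two variables $x_0$ and $x_{N+1}$, and we consider
$$\tW:=\sum_{j=1}^{N-2}x_j^{a_j}x_{j+1}+x_0\,x_{N-1}^{a_{N-1}}x_N+x_N^{a_N}x_1\,x_{N+1}.$$
This polynomial has degree zero for the integer weights
$$k_0=1,\quad k_j=(-1)^{N-j}a_1\dotsm a_{j-1}\ \ (1\leq j<N),\quad k_N=m,\quad k_{N+1}=-a_Nm-k_1.$$
Note that $k_{N-1}$ and $k_{N+1}$ are negative.

Let $\fB$ be the smooth Artin stack of prestable twisted curves of genus $g$ equipped with a spin structure of monodromies $\gamma(1),\dotsc,\gamma(n)$ and with a line bundle $\cA$ of degree zero having trivial monodromy at the markings. We set $\cL^\rR_0=\cL^\rR_{N+1}=\cO$ and
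$$\cV_j:=\cL_j^\rR\otimes\cA^{k_j},\qquad\cV:=\cV_0\oplus\dotsb\oplus\cV_{N+1}.$$
Then $\tW$ defines a map $\cV\to\omega_\pi$.

\begin{dfn}
Let $Q$ be the open substack of the stack of sections $(x_0,x_N)$ of $\cV_0\oplus\cV_N$ defined by the following conditions:
\begin{itemize}
\item the stabilizers of the curve act faithfully on $\cA\oplus\bigoplus\cL_j$;
\item as sections of $\cA$ and $\cL_N\otimes\cA^m$, the sections $x_0$ and $x_N$ have finitely many common zeros, none of which is a node or a marking;
\item $\omega_{\log}\otimes\cA^\delta$ has positive degree on each component, for all small $\delta>0$.
\end{itemize}
\end{dfn}

The stack $Q$ is a proper DM stack. To see this, consider the gauged linear sigma model with coordinates $(x_0,x_N,z_1,\dotsc,z_N)$, potential $W(z)$ and gauge group $\CC^*\times G$. The factor $\CC^*$ has weights $(1,m,0,\dotsc,0)$, and $\widehat G$ fixes $x_0$ and acts on $x_N$ as on $z_N$. In the phase $(x_0,x_N)\neq0$, the critical locus is the proper stack $[\PP(1,m)/G]$. By \cite[Theorem 1.1.1]{GLSM}, the $0^+$-stable Landau--Ginzburg quasimaps of fixed degree to a proper critical locus form a proper DM stack, and $Q$ is closed in it.

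The unstable components of a curve in $Q$ are rational with two special points, so $\omega_{\log}$ is pulled back from the stabilization. Forgetting $\cA$ and the sections, and stabilizing as in \cite[Section 9]{AV}, we get a morphism $\phi\colon Q\to S$.

We let a torus $T\times T'=(\CC^*)^2$, with parameters $(q,\epsilon)$, scale $\cV_j$ with the weight $q_j$, where
\begin{gather*}
q_0=0,\qquad q_1=q,\qquad q_{j+1}=-a_jq_j\quad(1\leq j\leq N-2),\\
q_N=-a_{N-1}q_{N-1}+\epsilon,\qquad q_{N+1}=-a_Nq_N-q_1.
\end{gather*}
The factor $T$ preserves $\tW$. The factor $T'$ preserves every monomial except $x_0x_{N-1}^{a_{N-1}}x_N$. Both act on $Q$ by scaling $x_N$, so they have the same fixed locus $Q^T$.

Consider a point of $Q^T$. We say that a component or a special point has level $0$ if $x_N$ vanishes on it, and level $\infty$ if $x_0$ does. We call the remaining components edges. On an edge, rescaling the rational section $x_N/x_0^m$ of $\cL_N$ must be compensated by automorphisms of the pointed component. Hence an edge $e$ is rational with two special points, one at each level, the sections have no common zero on it, and $x_N/x_0^m$ is a monomial. Let $d_e>0$ be the degree of $\cA$ on $e$. The tangent weights of the coarse edge are
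$$z_e:=\frac{q_N}{m\,d_e}\ \text{ at level }0,\qquad -z_e\ \text{ at level }\infty.$$

We remove the non-special points of the edges, and we call the connected components of what is left vertices. A vertex is a point or a curve, and it lies at a single level. A vertex $v$ which is a curve has a genus $g_v$, a number $n_v$ of markings and attaching points, and a divisor $D_v$ cut out by the non-zero section. It defines a point of the Hassett space $\Mb_{g_v,n_v|\deg D_v}$, up to the order of the light points $D_v$, see \cite[Section 4]{MOP}. On this curve, we have the following.
\begin{center}
\begin{tabular}{c|c|c}
level & line bundle & weight of $\cV_j$\\ \hline
$0$ & $\cA=\cO(D_v)$ & $q_j$\\
$\infty$ & $\cA^m=\cL_N^{-1}(D_v)$ & $q_j-k_jq_N/m$
\end{tabular}
\end{center}

The levels, genera, markings, degrees and monodromies form a decorated graph $\Gamma$. The fixed locus is the disjoint union of finitely many corresponding stacks $Q_\Gamma$. The condition $\deg\cA=0$ reads
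$$m\sum_e d_e+m\sum_{v\text{ of level }0}\deg D_v+\sum_{v\text{ of level }\infty}\deg D_v=\fq_N\sum_{v\text{ of level }\infty}(2g_v-2+n_v).$$
So only one graph $\Gamma_0$ has no curve at level $\infty$. It has a single vertex, and $Q_{\Gamma_0}=S$.

\begin{dfn}
The contribution of $\Gamma$ is
\begin{equation}\label{cont}
\Cont_\Gamma:=\phi_*\Biggl(\prod_{j=0}^{N+1}e\bigl(-(R\pi_*\cV_j)^{\mathrm{mov}}\bigr)\cdot\prod_\nu\frac{r_\nu}{-\psi_\nu-\psi'_\nu}\cap[Q_\Gamma]\Biggr)\in A_*(S)\otimes\QQ(q,\epsilon).
\end{equation}
Here mov denotes the moving part for $T\times T'$, and $\nu$ runs over the nodes lying on an edge. The integer $r_\nu$ is the order of the stabilizer of $\nu$, and $\psi_\nu,\psi'_\nu$ are the equivariant cotangent classes of its two coarse branches. On an edge, such a class is $-z_e$ at level $0$ and $z_e$ at level $\infty$.
\end{dfn}

\begin{rem}\label{edge}
The normalization sequence splits the first product into factors for vertices, edges and nodes. A line bundle on an edge $e$, of degree $k_jd_e$ and with weight $q_j$ and age $\theta$ at level $0$, gives the factor
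$$\prod_{b<0}(q_j-bz_e)\Big/\prod_{b\leq k_jd_e}(q_j-bz_e),\qquad b\in\theta+\ZZ,$$
where common factors are cancelled and zero factors are omitted.
\end{rem}

As in \cite{G3}, we write $e_u(R)$ for the equivariant Euler class of a K-theory class $R$ of pure weight $u$.

\begin{thm}\label{loop}
For every loop polynomial, every admissible group and every genus, the class $\lambda_g\cdot c_\vir(u_1,\dotsc,u_n)\in A^*(S)$ equals
$$\lim_{q\to0}\ \lim_{\epsilon\to0}\Biggl(e_{-q_{N+1}}(\EE)\prod_{j=1}^Ne_{q_j}(-R\pi_*\cL_j^\rR)+(-1)^g\,q_{N+1}\sum_{\Gamma\neq\Gamma_0}\Cont_\Gamma\Biggr).$$
More precisely, each term is regular along $\epsilon=0$, and the value of the sum at $\epsilon=0$ is a polynomial in $q$.
\end{thm}

\subsection{Proof of the formula}

Let $Y$ be the stack of sections $(x_0,\dotsc,x_{N+1})$ of $\cV$ such that $(x_0,x_N)$ lies in $Q$. It is affine and of finite type over $Q$, and it contains $Q$ as its zero section. We still write $\phi$ for the composition $Y\to Q\to S$.

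On the open substack where $x_0$ vanishes nowhere, the line bundle $\cA$ is trivialized and the curve is stable. This open substack is $X\times\Aff^1$, the second coordinate being $x_{N+1}$. It contains $S\times\Aff^1$.

\begin{lem}\label{crit}
The degeneracy locus of $d\tW$ is $Z=(S\times\Aff^1)\cup Q$, and both parts are closed. The restriction of $[Y]^\loc$ to $S\times\{1\}$ is $(-1)^g\lambda_g\cdot c_\vir(u_1,\dotsc,u_n)$.
\end{lem}

\begin{proof}
We solve $d\tW=0$ at the generic point of a component, where $(x_0,x_N)\neq0$. The derivatives in $x_0$ and $x_{N+1}$ give $x_{N-1}x_N=0$ and $x_Nx_1=0$. As $a_N\geq2$, the derivative in $x_N$ then gives $x_0x_{N-1}=0$. Hence $x_{N-1}=0$. For $2\leq j\leq N-1$, the derivative in $x_j$ is $x_{j-1}^{a_{j-1}}$ modulo $x_j$, and the derivative in $x_1$ is $x_N^{a_N}x_{N+1}$ modulo $x_1$. We find
$$x_1=\dotsb=x_{N-1}=0,\qquad x_Nx_{N+1}=0.$$
Conversely, these equations imply $d\tW=0$.

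The section $t:=x_0^{-k_{N+1}}x_{N+1}$ of $\cO$ is a function on $Y$. If $t=0$ at a point of $Z$, then $x_0x_{N+1}=x_Nx_{N+1}=0$. So $x_{N+1}=0$ and the point lies in $Q$. If $t\neq0$, then $x_0$ and $x_{N+1}$ vanish nowhere. So $x_N=0$ and the point lies in $S\times\CC^*$. The substack $S\times\Aff^1$ is closed because $t$ is proper on it and $Y$ is separated.

The stack $S$ is the locus of nowhere vanishing sections of $\cV_0$ on stable curves, and its tangent complex relative to $\fB$ is $R\pi_*\cV_0$. On $\{t\neq0\}=X\times\CC^*$, we may therefore replace $\fB$ by $S$, omit $\cV_0$ and set $x_0=1$, without changing the absolute obstruction theory or the cosection. The summand $\cV_{N+1}=\cO$ contributes the smooth factor $\CC^*$ and the obstruction bundle $R^1\pi_*\cO=\EE^\vee$.

On the obstruction sheaf of $X$, the cosection is $dW_t$, where $W_t$ is the loop with its last monomial multiplied by $t$. Since $W_t$ is non-degenerate for $t\neq0$, we can scale the component of the cosection on $\EE^\vee$ to zero without changing the degeneracy locus. The localized class becomes $c_g(\EE^\vee)\cap[X\times\CC^*]^\loc$. We restrict it to $t=1$ and use \eqref{cvir}.
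\end{proof}

\begin{lem}\label{fixed}
The fixed locus of $T\times T'$ in $Y$ is $Q^T$. It is smooth, its virtual class is its fundamental class, and the inverse Euler class of its virtual normal bundle is the integrand of \eqref{cont}.
\end{lem}

\begin{proof}
The subtorus defined by $q_N=0$ acts trivially on $Q$. It scales the summands $\cV_j$ with $j\neq0,N$ by non-zero weights. This gives the first claim, and it shows that the corresponding complexes $R\pi_*\cV_j$ are moving.

Relative to the smooth stack of prestable spin curves, the obstruction space of $Q$ is $H^1(\cT)$, where $\cT$ is the cokernel of $(x_0,x_N)\colon\cO\to\cV_0\oplus\cV_N$. Near a node $\nu$, the sheaf $\cT$ is a line bundle whose fiber has non-zero weight. On a vertex, it is the sum of a torsion sheaf and of a line bundle of non-zero weight. On an edge, $\cV_0$ and $\cV_N$ both have a non-zero section, so that they have no $H^1$, and neither has $\cT$. By the normalization sequence, the fixed part of $H^1(\cT)$ vanishes. This proves the second claim.

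It remains to find the moving part of the tangent complex of $\fB$. Spin structures deform uniquely with the curve. The groups $H^*(\cO)$, the deformations of the vertices, and the infinitesimal automorphisms of two-pointed components all have weight zero. Only the smoothings of the nodes $\nu$ move, and they have Euler classes $(-\psi_\nu-\psi_\nu')/r_\nu$.
\end{proof}

The coarse space of $Q_\Gamma$ is finite over a finite quotient of a product of Hassett spaces, so it is projective. Hence $Q^T$ has the resolution property \cite{Kr2}, and so does the stack $Y^T$, which is affine over it. The global resolutions required in \eqref{CKL} therefore exist.

The stack $Y^T$ can be larger than $Q^T$, because some $\cV_j$ may have $T$-invariant sections on edges. The parameter $\epsilon$ deals with them.

\begin{lem}\label{regular}
Each $\Cont_\Gamma$ is regular along $\epsilon=0$, and
$$\phi_*\frac{[Y^T]^\loc}{e(N^\vir)}=\sum_\Gamma\Cont_\Gamma\big|_{\epsilon=0}.$$
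\end{lem}

\begin{proof}
At $\epsilon=0$, the weight of $\cV_{N-1}$ is $q_{N-1}$ at level $0$ and $-q_{N-1}/m$ at level $\infty$. Both are non-zero. On an edge, the degree of $\cV_{N-1}$ is negative, since $k_{N-1}<0$. So the $T$-fixed part of $R\pi_*\cV_{N-1}$ has no $H^0$ at any point of $Q^T$, and hence none after any base change. It follows that $x_{N-1}$ vanishes identically on $Y^T$.

As $a_{N-1}\geq2$, the differential of the monomial $x_0x_{N-1}^{a_{N-1}}x_N$ vanishes on $Y^T$. The cosection of $Y^T$ is therefore invariant under $T'$. Its degeneracy locus is $Z^T=Q^T$. We apply \eqref{CKL} to the action of $T'$ on $Y^T$. By Lemma \ref{fixed}, the $T'$-equivariant lift of $[Y^T]^\loc$, which is a polynomial in $\epsilon$, equals $[Q^T]/e(N')$. Here $N'$ is the virtual normal bundle of $Q^T$ in $Y^T$.

The weights of $N^\vir$ remain non-zero at $\epsilon=0$, so the equivariant lift of $1/e(N^\vir)$ is regular there. Thus $[Q^T]/e(N'\oplus N^\vir)$ is regular along $\epsilon=0$, with value $[Y^T]^\loc/e(N^\vir)$. By Lemma \ref{fixed}, its part on $Q_\Gamma$ pushes forward to $\Cont_\Gamma$.
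\end{proof}

\begin{proof}[Proof of Theorem \ref{loop}]
By Lemma \ref{crit}, Theorem \ref{locthm} applies to $Y$, with
$$u=q_{N+1}|_{\epsilon=0}=\bigl((-1)^Na_1\dotsm a_N-1\bigr)q\neq0.$$
Together with Lemma \ref{regular}, it shows that the value of $q_{N+1}\sum_\Gamma\Cont_\Gamma$ at $\epsilon=0$ is a polynomial in $q$ with constant term $(-1)^g\lambda_g\cdot c_\vir$. On $Q_{\Gamma_0}=S$, the complex $R\pi_*\cV_0$ is fixed, and $R\pi_*\cV_{N+1}=\cO-\EE^\vee$ has weight $q_{N+1}$. Hence
$$q_{N+1}\Cont_{\Gamma_0}=(-1)^ge_{-q_{N+1}}(\EE)\prod_{j=1}^Ne_{q_j}(-R\pi_*\cL_j^\rR),$$
and we obtain the formula after multiplying by $(-1)^g$.
\end{proof}

\subsection{Graph contributions}\label{graphsection}

The next proposition completes the proof of Theorem \ref{main}(1). The point that needs care is that all components of a stratum $S_{\Delta,\rho}$ must appear with the same coefficient.

\begin{pro}
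Each $\Cont_\Gamma$ is a linear combination of tautological classes with coefficients in $\QQ(q,\epsilon)$.
\end{pro}

\begin{proof}
Labelling the graph and ordering the points of each $D_v$ gives a finite flat cover $F\to Q_\Gamma$ of constant degree. It has a proper quasi-finite map
$$h\colon F\to H:=\prod_v\Mb_{g_v,n_v|\deg D_v},$$
where $v$ runs over the vertices which are curves. Spin structures, $m$-th roots and edges deform uniquely with the twisted vertex curves. So $h$ is flat, and \'etale locally it only extracts roots of the smoothing parameters of the nodes.

We first expand the integrand of \eqref{cont}. The edges give the scalars of Remark \ref{edge}. The nodes $\nu$ and the twists at the markings give scalars and $\psi$-classes. On a vertex, a power of $\cL_j\otimes\cA^{k_j}$ is a tensor product of powers of $\omega_{\log}$ and $\cO(D_v)$. We can thus use Chiodo's formula for roots of an arbitrary line bundle \cite[Section 2]{JPPZ2}. It shows that the integrand is a linear combination of classes $h^*\alpha\cap[F']$ of the following kind:
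\begin{itemize}
\item $H'\to H$ is a boundary stratum, again a product of Hassett spaces;
\item $F'$ is the part of $F\times_HH'$ on which the spin structure and $\cA$ have prescribed monodromies at the nodes defining $H'$;
\item $\alpha$ is a monomial on $H'$ in $\psi$-classes, $\kappa$-classes and diagonals of light points.
\end{itemize}

Forgetting the light points and stabilizing defines a stable graph $\Delta$, monodromies $\rho$, and a map $f\colon H'\to\Mb_\Delta$. The class $f_*\alpha$ is tautological, as one sees by pulling $\alpha$ back along the birational maps $\Mb_{g',n'+d'}\to\Mb_{g',n'|d'}$. Consider
$$\beta\colon F'\to S_{\Delta,\rho}\times_{\Mb_\Delta}H'.$$
We claim that $\beta_*[F']$ is a multiple of the fundamental class. By flat base change, $\phi_*(h^*\alpha\cap[F'])$ is then the same multiple of $[\Delta,\rho,f_*\alpha]$, which proves the proposition.

The source and the target of $\beta$ are flat and quasi-finite over $H'$. On each of them, the multiplicity of a component depends only on the prescribed monodromies. It is therefore enough to show that the fibers of $\beta$ above a general point of $H'$ are equivalent groupoids.

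Let $C$ be the coarse curve defined by such a point, with its edges contracted. Two spin structures on its stabilization with the same monodromies differ by a $G$-torsor $\tau$ on the coarse curve. Let $\tau_N$ be the line bundle on $C$ attached to $\tau$ and to the $N$-th coordinate. It has degree zero on each component. Hence there is a line bundle $K$ on $C$ such that $K$ is trivial on each vertex of level $0$, and $\tau_N\otimes K^m$ is trivial on each vertex of level $\infty$.

Choose trivializations $s_0$ and $s_\infty$ on the vertices of the two levels. Each edge has one end at each level, so both extend uniquely as constants along the edges. Then
$$(\text{spin structure},\ \cA,\ x_0,\ x_N)\longmapsto(\text{spin structure}\otimes\tau,\ \cA\otimes K,\ x_0s_0,\ x_Ns_\infty)$$
is an equivalence between the fibers of $\beta$ over the two spin structures. This proves the claim.
\end{proof}

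\subsection{Thom--Sebastiani sums}\label{sums}

We prove the remaining parts of Theorem \ref{main}.

\begin{proof}[Proof of (2) and (3)]
Let $G'=\Aut(W)$, let $S'$ be its moduli space, and let $c'$ be the virtual class of $u_1,\dotsc,u_n$ on $S'$. By \eqref{cvir}, the virtual class on $S$ is $i^*c'$. We first show that all the classes $c'_{\Delta,\rho}$ are tautological in cohomology.

Let $\Lambda$ be the cohomological field theory of $(W,G')$. By \cite{HPSV}, its Frobenius manifold is isomorphic to Saito's Frobenius manifold of the transposed polynomial, so it is generically semi-simple. Shift $\Lambda$ by the formal variable $\mathbf t$ of the state space. Over an algebraic closure of the fraction field of $\CC[\![\mathbf t]\!]$, the shifted theory is semi-simple and has a unit. By Teleman's theorem \cite{Te}, it is obtained from a topological field theory by the action of an $R$-matrix, and so its classes are tautological. They are power series in $\mathbf t$, and thus their constant terms, the classes of $\Lambda$, are tautological.

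The gluing axioms are proved in \cite[Section 5]{PV} on the moduli space of spin curves, for each monodromy at the node separately. They say that, up to a constant, $c'_{\Delta,\rho}$ is the exterior product of the classes of $\Lambda$ at the vertices of $\Delta$, contracted along each edge with the inverse of the pairing between the sectors given by $\rho$. Hence $c'_{\Delta,\rho}$ is tautological.

If $G'$ is cyclic, Theorem \ref{descent} shows that $\lambda_g\cdot c'$ is tautological, and so is its pull-back to $S$. This is (2). If $G'/G$ is cyclic of order $r$, Proposition \ref{torsion} and \eqref{Chiodo} give
\begin{equation}\label{push}
o_*(\lambda_g\cdot i^*c')=(-1)^g\,r\sum_{\Delta,\rho}(\Mb_\Delta\to\Mb_{g,n})_*\bigl(P_\Delta(\rho)\cdot c'_{\Delta,\rho}\bigr).
\end{equation}
This is (3).
\end{proof}

\begin{rem}
The quotient $\Aut(W)/G$ is cyclic for every admissible $G$ when $W$ is the sum of a chain or a loop and of one monomial $y^a$, because $\grj$ projects to a generator of $\mu_a$. This covers all invertible polynomials in two variables. Formula \eqref{push} then gives the Hodge integrals of invariant states in terms of the theory for the maximal group.
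\end{rem}

\begin{proof}[Proof of (4)]
Let $(g,n)=(1,1)$ and $\gamma(1)=\grj$. Every curve in $\Mb_{1,1}$ has trivial dualizing sheaf, so it carries a distinguished spin structure whose line bundles $\cL_j^\rR$ are trivial. On a smooth curve, any other spin structure differs from it by a homomorphism $\ZZ^2\to G$. For a subgroup $H\subset G$, let $S_H$ be the union of the components of $S$ on which this homomorphism has image $H$.

At a general point of $S_H$, the groups $H^0(\cL_j^\rR)$ and $H^1(\cL_j^\rR)$ have dimension one if $H$ fixes $x_j$, and they vanish otherwise. The cosection is the differential of the restriction of $W$ to the fixed space of $H$. By \eqref{cvir}, the virtual class on $S_H$ is the signed Milnor number of this restriction,
$$\chi(H):=\prod_{x_j\text{ fixed by }H}\Bigl(1-\frac1{\fq_j}\Bigr).$$

The tautological classes in $H^2(S)$ are spanned by the classes $\delta_\gamma:=[\Delta,\gamma,1]$ for $\gamma\in G$, where $\Delta$ is the graph with one loop, and $24\lambda_1=\sum_\gamma\delta_\gamma$. For $\xi\in H^2(S)$, set
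$$\langle\xi\rangle_H:=\int_{S_H}\xi\ \Big/\int_{S_H}\lambda_1.$$
By flatness of $o$, the degree of $\delta_\gamma$ on $S_H$ counts, with weight $1/|G|$, the surjections $\ZZ^2\to H$ sending the vanishing cycle to $\gamma$. So $\frac1{24}\langle\delta_\gamma\rangle_H$ is the proportion of generating pairs of $H$ whose first entry is $\gamma$.

As $G$ is not cyclic, there are two summands $W_1$ and $W_2$ whose groups have orders divisible by a common prime $p$. Let $K=\mu_p\times\mu_p\subset\Aut(W_1)\times\Aut(W_2)$, and let $L$ run over its $p+1$ subgroups of order $p$. The proportions vanish for $\gamma\notin H$, and otherwise they are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & $H=1$ & $H=L$ & $H=K$\\ \hline
$\gamma=1$ & $1$ & $1/(p+1)$ & $0$\\
$\gamma\in H\setminus\{1\}$ & & $p/(p^2-1)$ & $1/(p^2-1)$
\end{tabular}
\end{center}
Each non-trivial element of $K$ lies in exactly one $L$. Hence the linear form
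$$\Phi(\xi):=\langle\xi\rangle_1+p\,\langle\xi\rangle_K-\sum_L\langle\xi\rangle_L$$
vanishes on every $\delta_\gamma$, and thus on every tautological class.

For $s=1,2$, let $t_s$ be the product of the numbers $1-1/\fq_j$ over the variables of $W_s$ which are not fixed by $\mu_p$. Then $\chi(1)=t_1t_2\,\chi(K)$. The two coordinate subgroups give the values $t_1\chi(K)$ and $t_2\chi(K)$, and the other $p-1$ subgroups $L$ give $\chi(K)$. Therefore
$$\Phi(\lambda_1\cdot c_\vir)=\chi(K)\,(t_1-1)(t_2-1).$$
All charges satisfy $\fq_j\leq1/2$, so each factor $1-1/\fq_j$ has absolute value at least $1$, and $\chi(K)\neq0$. The first variable of $W_s$ is not fixed by $\mu_p$, and its charge is less than $1/2$ unless $W_s=x^2$. So either $|t_s|>1$ or $t_s=-1$. We conclude that $\Phi(\lambda_1\cdot c_\vir)\neq0$.
\end{proof}

\subsection{Comparison with earlier results}\label{comparison}

For a chain, take $\fB=S$, $\cV=\bigoplus\cL_j^\rR\oplus\cO$ and $\tW=\sum_{j=1}^Nx_j^{a_j}x_{j+1}$. The degeneracy locus is $S\times\Aff^1$, and Theorem \ref{locthm} with $Q$ empty gives back \cite[Theorem 2.4]{G3}. That formula is the first term of Theorem \ref{loop}, with $q_{N+1}=-a_Nq_N$.

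For a loop, the graphs cannot be omitted. Take $W=x_1^ax_2+x_2^bx_1$ and $(g,n)=(1,1)$. Let $\lambda'$ be the class equal to $\lambda_1$ on the component of the distinguished spin structure and to zero elsewhere. The proof of Theorem \ref{main}(4) gives $\lambda_1\cdot c_\vir=\lambda_1+(ab-1)\lambda'$. Since $c_1(R\pi_*\cL_j)=\lambda'$, the first term of Theorem \ref{loop} tends to
$$\lambda_1+(ab-1)\Bigl(1-\frac1a\Bigr)\lambda'.$$
The difference comes from the only other graph, in which an edge of degree $1/(ab-1)$ joins the marking to a genus-one vertex of level $\infty$.

Several of our ingredients have earlier counterparts. Theorem \ref{locthm} is a Landau--Ginzburg analogue of the regular specialization theorem of \cite{G4}, where Gu\'er\'e treats the Hodge--Gromov--Witten theory of chain and loop hypersurfaces. Compactifying a spin field by a weighted projective line is the idea behind \cite{CJRS}. Inserting a new variable in a monomial of an invertible polynomial and varying the GIT quotient is used for derived categories in \cite{FKK}. The description of the fixed loci follows the one for stable quotients \cite{MOP}. Proposition \ref{torsion} is closely related to the formula for $\lambda_g$ in \cite{JPPZ1} and to the refinements of the double ramification cycle on spaces of roots in \cite{HO,BC}. Theorem \ref{descent} uses it as a correspondence.

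Three questions are left open. For sums, Theorem \ref{main}(2) and (3) are proved in cohomology only, because they rely on Teleman's theorem, although Theorem \ref{descent} and formula \eqref{push} hold in Chow. Next, the obstruction in (4) concerns the maximal group and disappears after push-forward, so it does not decide whether (3) holds when $\Aut(W)/G$ is not cyclic. Finally, as in \cite{G3}, we do not treat states which are not invariant under $\Aut(W)$.

\end{document}
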